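# On Deterministic Languages of Unsafe Higher-Order Grammars: Constant Delay and Context-Sensitivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A higher-order recursion scheme may need an iterated exponential number of reduction steps to get from one node of its tree to the next. We show that these steps never have to be performed. The tree of any recursion scheme, of any order and without the safety restriction, can be explored in constant worst-case time per edge. It follows that every language of a deterministic collapsible pushdown automaton is recognized in linear time on a pointer machine, and in linear space on a deterministic Turing machine. Context-sensitivity, which was recently shown to fail for nondeterministic unsafe grammars, therefore holds for deterministic languages of all orders. The proof is an induction on the order, and uses a transformation that replaces order-0 arguments by pointers.

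## 1 Introduction

Higher-order grammars extend context-free grammars by letting non-terminals take trees and functions as arguments. Damm [6] studied safe grammars by induction on their order. Asada and Kobayashi [1] made such induction available for unsafe word grammars: order-$(k+1)$ word languages are the frontier languages of order-$k$ tree grammars. Combining this with [13], they showed that order-3 word languages are context-sensitive.

Safe languages are context-sensitive at every order [10, 7], and whether safety is needed for this was a long-standing question. Uezato [21] has now constructed, for each $m\ge1$, an unsafe grammar of order $m+5$ whose language is $m$-EXPTIME-complete. In particular, some order-7 language is not context-sensitive.

This paper settles the question for *deterministic* languages. They are accepted by deterministic collapsible pushdown automata with silent moves, and are read off the branches of the trees generated by recursion schemes [9]. The results on safe deterministic automata do not cover them, since safety is a proper restriction already at order 2 [16]. We prove that they are context-sensitive at every order. We obtain this from a stronger fact: the tree of a recursion scheme can be explored with constant delay. The order thus affects only the constant factor in the cost of producing output.

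The difficulty lies in the silent phases of a computation. They can be non-elementarily long, and they build closures on which later output depends. We jump over them by induction on the order, in the spirit of [6, 1]. Two ingredients make the induction work.

1. We remove order-0 arguments from *tree* grammars, at the price of adding pointers from nodes to their ancestors.
2. We strengthen the induction hypothesis so that a whole run of a finite automaton on such a tree becomes a value, which can be created, concatenated and split in constant time.

Section 2 states the main results and sets up the induction. Sections 3 and 4 carry out its two steps, and Section 5 derives the applications. Section 6 discusses related work and Section 7 concludes. The appendices prove the auxiliary lemmas.

## 2 Preliminaries

### 2.1 Main results

A *recursion scheme* is a simply typed higher-order grammar, as in [1], with exactly one rule for each non-terminal. Its *value tree* is the possibly infinite tree obtained by outermost rewriting from the start symbol. A term that never reduces to a term with a terminal at its head becomes a leaf $\bot$.

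Our *programs* manipulate immutable records. A record has a bounded number of fields, each holding a reference or a symbol from a finite set. One step creates a record, reads a field, or branches on a symbol. This is a restricted pointer machine. *Constant time* means a worst-case bound that depends only on the fixed scheme and on other fixed finite data.

**Theorem 1.** For every recursion scheme there is a program that represents nodes of its value tree and performs each of the following in constant time: return the root, return the label of a given node, and return the $i$-th child of a given node.

**Theorem 2.** Let $L$ be accepted by a deterministic collapsible pushdown automaton of any order, with silent moves allowed. Then $L$ is recognized by a program that spends constant time per input letter. Moreover $L\in\mathrm{DSPACE}(n)$, so $L$ is context-sensitive.

We use three results from the literature.

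* Double-ended queues can be implemented with immutable records so that concatenation, and insertion and removal at either end, take constant worst-case time (Kaplan and Tarjan [11]).
* A random access machine running in time $t(n)$ under the logarithmic cost measure can be simulated by a deterministic Turing machine in space $O(t(n)/\log t(n))$ (Paul and Reischuk [18]).
* A tree generated by a deterministic collapsible pushdown automaton is the value tree of a recursion scheme (Hague, Murawski, Ong and Serre [9]).

Theorem 1 needs only the first.

### 2.2 Pointer trees and walkers

**Definition (pointer scheme).** A *pointer tree* is a possibly infinite ordered tree over a finite set of labels, in which nodes also have pointers to proper ancestors. A node's label fixes its numbers of children and of pointers.

A *sort* $\delta$ is either a finite set or the sort $\iota$ of *names*. Types are given by
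$$\kappa::=\mathtt o\mid\delta\to\kappa\mid\kappa\to\kappa .$$
Their order is defined as usual, with the additional clause $\mathrm{order}(\delta\to\kappa)=\mathrm{order}(\kappa)$.

A *data expression* is a name variable, or an arbitrary function of variables of finite sorts with values in a finite sort. Terms are simply typed $\lambda$-terms over non-terminals. They may also use abstraction over data variables, application to data expressions, and *node terms*
$$e\langle p_1,\dots,p_s\rangle(\lambda m.\,t_1,\dots,t_r):\mathtt o .$$
This term creates a node with label $e$, with pointers to the nodes named $p_1,\dots,p_s$, and with subtrees $t_1,\dots,t_r:\mathtt o$. Inside the $t_i$, the name $m$ denotes the new node.

A *pointer scheme* has finitely many non-terminals, including a start symbol of type $\mathtt o$. Each is defined by one closed term $\lambda\bar x.t$, where $t$ is a node term. The order of the scheme is the largest order of the type of a subterm.

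By normalization of the simply typed $\lambda$-calculus, a term of type $\mathtt o$ whose free variables are names head-reduces to a node term. It thus generates a tree, some of whose pointers may leave it *through a free name*. The start symbol generates a pointer tree.

**Definition (walker).** A *walker* $W$ has a finite set $Q$ of states and a deterministic partial transition function. Given the current label and state, it changes state and either stays, moves to a child, or follows a pointer. It halts when no transition applies. A *configuration* is a pair $(x,q)$ of a node and a state. Its *letter* is the pair of the label of $x$ and $q$.

The *stage* from $(x,q)$ is the longest prefix of the run from $(x,q)$ that stays in the subtree of $x$. A stage is infinite, or halts, or *exits* to a configuration $(x',q')$ at a proper ancestor of $x$.

The *ascent* from $(x,q)$ consists of $(x,q)$, followed by the ascent from $(x',q')$ if the stage exits to $(x',q')$. Ascents are finite. A run is the concatenation of the stages from the elements of its ascent.

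Let $h$ be a morphism from words of letters to a finite monoid. The *summary* of a stage says whether it is infinite, halts or exits. For a finite stage it also gives the state reached and the value under $h$.

To *enrich* a tree by $(W,h)$, we add the following to the label of each node $x$. For every child $y$ and state $q$, we record the summary of the stage from $(y,q)$ and whether that stage exits to $x$. We omit $h$ when it is trivial.

**Lemma 3** (Appendix A). If $T$ is generated by a pointer scheme of order at most $k$, then so is its enrichment by $(W,h)$.

A finite stage from $(x,q)$ visits $x$ at most $|Q|$ times. It is therefore a concatenation of at most $2|Q|$ factors, each a configuration at $x$ or a stage from a child. We call this its *local factorization*. The enriched label of $x$ and the state $q$ determine the summary of the stage, the shape of its local factorization, and the summaries of the factors.

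### 2.3 Ropes

We consider finite sequences of objects, each object having a letter from a finite alphabet. Fix a morphism $h$ as above. By adjoining an identity, we assume that only the empty word has value $1$.

In a sequence $s=s_1xs_2$, the *triple* of the element $x$ is $(h(s_1),\text{letter of }x,h(s_2))$. The *profile* $\hat h(s)$ is the set of the triples of all elements of $s$. It determines $h(s)$. The profiles form a finite monoid, and $\hat h$ is a morphism onto it. To *split* $s$ at $\tau\in\hat h(s)$ is to return some factorization $s_1xs_2$ in which $x$ has triple $\tau$.

An *item* is a non-empty sequence, in any representation, that comes with its profile and a procedure for splitting it. A single object is an item. An *$h$-rope* represents a concatenation of items. Splitting an item or a rope returns $s_1$ and $s_2$ as ropes.

**Lemma 4** (Appendix C). Ropes can be implemented so that turning an item into a rope, reading a profile, and concatenating take constant time. Splitting a rope takes constant time plus one split of one of its items.

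In particular, one split finds the first or the last element of a rope. The next lemma substitutes sequences for elements lazily.

**Lemma 5** (expansion; Appendix C). Fix a deterministic finite automaton that reads sequences from left to right, or from right to left. Suppose that an element $x$ read in state $\beta$ is assigned a sequence $E(x,\beta)$ such that:

* its $h$-profile depends only on $\beta$ and the letter of $x$;
* an $h$-rope for it can be computed from $x$, $\beta$, and a rope for the elements to the left of $x$.

The *expansion* of a sequence is the concatenation of the sequences $E(x,\beta)$ in reading order. There is a morphism $g$ such that, from a $g$-rope and an initial state, an $h$-rope for the expansion is obtained in constant time. It consists of at most one item, and creating it computes no $E(x,\beta)$. Splitting this item takes constant time plus one split of a $g$-rope, one computation of some $E(x,\beta)$, and one split of the result.

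### 2.4 The induction

A *position* is a node together with *payloads*, which are arbitrary records, attached to some of the nodes on its path from the root. Moving to a child keeps the payloads and attaches none to the child. Moving to an ancestor keeps the payloads at and above that ancestor. Walkers ignore payloads. From now on, the configurations in a run or an ascent are pairs of a position and a state.

A *default* is a partial function that assigns to a label one of its child indices.

**Definition (navigator).** A *navigator* for a pointer tree, a default, a walker $W$ and a morphism $h$ is a program that represents positions and performs the following in constant time.

* Return the root. Read the label at a position. Read or set the payload at the node of a position.
* $\mathit{descend}(\xi,i)$: go to child $i$, then follow default children until there is none. This operation is used only when that path is finite.
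* $\mathit{ascent}(\xi,q)$: return an $h$-rope for the ascent of $W$ from $(\xi,q)$.

An *explorer* is a navigator for the empty default with one more constant-time operation.

* $\mathit{run}(\xi,q)$: return an $h$-rope for the run of $W$ from $(\xi,q)$. This operation is used only when the run is finite.

The returned ropes, and all ropes obtained from them by splitting and concatenation, must be splittable in constant time.

Let $\mathsf N(k)$ say that every tree generated by a pointer scheme of order at most $k$ has a navigator for every default, $W$ and $h$. Let $\mathsf E(k)$ be the corresponding statement for explorers. Both statements extend to finitely many walkers and morphisms at once, by taking disjoint unions and products. We prove
$$\mathsf N(0),\qquad \mathsf N(k)\Rightarrow\mathsf E(k),\qquad \mathsf E(k)\Rightarrow\mathsf N(k+1).$$

**Lemma 6.** $\mathsf N(0)$ holds.

*Proof.* A scheme of order 0 has only data variables. Normalize its rules. Each node is then generated by a node term of the scheme, with values for its variables. Call the node term together with the values of finite sort the *control* of the node. There are finitely many controls, and the control determines the subtree up to the targets of its free names. Hence finite default paths have bounded length. Also, the control and $q$ determine whether the stage from $q$ exits, through which name, and in which state.

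Represent a position by its control, its payload, the positions denoted by its names, and, for each $q$, a rope for its ascent without the first element. That rope is empty, or is the ascent from one of the named positions. Thus the record of a child is built in constant time. All items are single objects. ∎

## 3 Step 1: from ascents to runs

**Theorem 7.** $\mathsf N(k)$ implies $\mathsf E(k)$.

*Proof.* Let $T$, $W$ and $h$ be given, and enrich $T$ by $(W,\hat h)$. A run is an expansion of an ascent by stages, and the profile of a stage is determined by its first letter. By Lemma 5 it suffices to make every finite stage an item. We represent a stage by its first configuration. To split it, we descend to the required element and then collect what lies on either side of the path.

Consider an enriched label, a state $q$ whose stage is finite, and a triple $\tau$ in the profile of that stage. Fix a *chosen factor* of the local factorization, and a triple $\tau'$ in its profile, such that an element with triple $\tau'$ in the factor has triple $\tau$ in the stage. The factors before and after the chosen one form the *left part* and the *right part*.

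A *mode* is either $\mathit{neutral}$ or a tuple $(q,\tau,f)$ with $f\in\{\mathit{first},\mathit{later}\}$. We define a tree $T^+$ in which each node shows a mode and points to its parent, and each child occurs once in every mode. To generate it, replace the type $\mathtt o$ by $\iota\to\mathit{Mode}\to\mathtt o$, and translate $e\langle\bar p\rangle(\lambda m.\bar t)$ to
$$\lambda p'.\lambda\mu.\ (e,\mu)\langle\bar p,p'\rangle\big(\lambda m.\,(t_i^+\,m\,\mu')_{i,\mu'}\big).$$
Add a new top node above the neutral copy of the root. The order is still at most $k$. The walker $W$ acts on $T^+$ by ignoring modes and entering neutral children.

Suppose that a node has mode $(q,\tau,f)$, and that the chosen factor for $q$ and $\tau$ is the stage from child $i$ in state $q'$. Then its default child is child $i$ in mode $(q',\tau',\mathit{later})$. Other nodes have no default child. Let $\mathit{Up}$ be the walker that follows the parent pointer at $\mathit{later}$ nodes and halts elsewhere.

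Take a navigator for $T^+$, this default, and the walkers $W$ and $\mathit{Up}$. Its morphisms are $h$ and those that Lemma 5 requires for the expansions used in this proof. Its positions represent positions of $T$, and descending to a neutral child moves one edge. So it provides every operation except $\mathit{run}$.

We now split the stage from $(\xi,q)$ at $\tau$. Ropes $L$ and $R$ for its left and right parts are built in constant time. If the chosen factor is a configuration at $\xi$, we are done.

Otherwise the chosen factor is a stage from child $i$ in some state $q'$. Apply $\mathit{descend}$ to that child in mode $(q',\tau',\mathit{first})$. Each default move passes to a shorter stage, so the descent ends at a position $\eta$. The chosen factor there is a configuration $x$ at $\eta$. The ascent $\pi$ of $\mathit{Up}$ from $\eta$ lists the descended path from the bottom up. The original stage equals
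$$L\cdot(\text{left parts along }\pi\text{, top down})\cdot x\cdot(\text{right parts along }\pi\text{, bottom up})\cdot R,$$
and $x$ has triple $\tau$ in it by construction. The two bracketed sequences are expansions of $\pi$, because a label with its mode determines the profiles of both parts.

Splitting a stage thus splits no other item. Splitting one of the expansions costs a split in the navigator and a split of one stage or single object. All splits therefore take constant time. ∎

## 4 Step 2: from order $k$ to order $k+1$

**Theorem 8.** $\mathsf E(k)$ implies $\mathsf N(k+1)$.

Fix a pointer scheme of order at most $k+1$, a default, a walker $W$ with state set $Q$, and a morphism $h$. Let $T$ be the generated tree, enriched by $W$.

### 4.1 Removing order-0 arguments

In a word grammar, the output of an order-0 argument comes last, and [1] moves the argument to a sibling node. In a tree grammar the argument may be used in many places. We store it under a $\mathtt{let}$ node and pass the name of that node instead.

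Appendix A assigns a finite set $D_\kappa$ to each type $\kappa$. It also assigns to each term $u:\kappa$ a data expression $\lceil u\rceil$ of sort $D_\kappa$, its *value*. This expression uses a data variable $\hat x$ for the value of each free term variable $x$ of $u$.

A term $u$ of order 0 takes only data arguments. We write its application as $u(c,\bar m)$, where $c$ is the tuple of arguments of finite sort and $\bar m=m_1,\dots,m_a$ are names. We need one property of values:

> Suppose that the free variables of $u$ are names and that $\bar m$ are fresh. Then $\lceil u\rceil$, $c$, $q$ and $j$ determine whether the stage of $W$ from the root of the tree of $u(c,\bar m)$, in state $q$, exits through $m_j$.

Types are translated by $\mathtt o^\flat=\mathtt o$, $(\delta\to\kappa)^\flat=\delta\to\kappa^\flat$, and
$$(\kappa\to\kappa')^\flat=\begin{cases}D_\kappa\to\kappa^\flat\to\kappa'^\flat&\text{if }\mathrm{order}(\kappa)>0,\\ D_\kappa\to\iota\to\kappa'^\flat&\text{if }\mathrm{order}(\kappa)=0.\end{cases}$$
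A variable of order 0 thus becomes a name variable. The translation of terms commutes with non-terminals, data abstraction and data application. Its other clauses are:
$$\begin{aligned}
(\lambda x.t)^\flat&=\lambda\hat x.\lambda x.t^\flat,\\
\big(e\langle\bar p\rangle(\lambda m.\bar t)\big)^\flat&=(e,\lceil\lambda m.t_1\rceil,\dots,\lceil\lambda m.t_r\rceil)\langle\bar p\rangle(\lambda m.\,t_1^\flat,\dots,t_r^\flat),\\
x^\flat&=x&&(x\text{ of positive order}),\\
x^\flat&=\lambda(c,\bar p).\,\mathtt{call}_{\hat x,c}\langle x,\bar p\rangle&&(x\text{ of order }0),\\
(t\,u)^\flat&=t^\flat\,\lceil u\rceil\,u^\flat&&(u\text{ of positive order}),\\
(t\,u)^\flat&=\lambda\bar y.\,\mathtt{let}\big(\lambda z.\ t^\flat\,\lceil u\rceil\,z\,\bar y,\ (U_{c,f})_{c,f}\big)&&(u\text{ of order }0).
\end{aligned}$$
In the last clause, $\bar y$ completes the application to type $\mathtt o$, the flag $f$ ranges over $\{\mathit{plain},\mathit{special}\}$, and
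$$U_{c,f}=\mathtt{arg}_f\langle z\rangle\big(\lambda m.\,\mathtt{par}_1\langle m\rangle(\lambda m_1.\cdots\mathtt{par}_a\langle m\rangle(\lambda m_a.\,u^\flat(c,\bar m))\cdots)\big).$$
The labels $\mathtt{let}$ and $\mathtt{call}$ are implicitly indexed by the type of the argument. Since $\mathrm{order}(\kappa^\flat)=\max(\mathrm{order}(\kappa)-1,0)$, the resulting scheme has order at most $k$. Let $T'$ be its tree.

We use the following terminology for nodes of $T'$.

* Nodes created by the second clause are *ordinary*. Ordinary nodes and $\mathtt{par}$ nodes are *binders*.
* The first child of a $\mathtt{let}$ is its *body*. The other children are its *arguments*.
* The node generated by $u^\flat(c,\bar m)$ is the *entry* of its argument.
* The first pointer of a call leads to its $\mathtt{let}$. The targets of the other pointers are its *actuals*.

**Lemma 9** (Appendix B). One can assign a source term $t_y:\mathtt o$ to each ordinary, $\mathtt{let}$ or $\mathtt{call}$ node $y$, and an order-0 source term $u_z$ to each $\mathtt{let}$ node $z$. The free variables of each term are names of binders strictly above its node. Up to conversion, the following hold.

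1. The root is ordinary, and its term is the start symbol.
2. If $y$ is ordinary with children $y_i$, then $t_y$ is the node term with the pointers of $y$, own name $y$, and subterms $t_{y_i}$. The label of $y$ is the enriched label of the root of the tree of $t_y$.
3. A $\mathtt{let}$ node $z$ has the same term as its body. The entry of its argument $(c,f)$ has term $u_z(c,\bar m)$, where $\bar m$ names the $\mathtt{par}$ nodes of that argument.
4. A node $\mathtt{call}_{d,c}\langle z,\bar p\rangle$ lies in the subtree of the body of $z$, its actuals are binders, its term is $u_z(c,\bar p)$, and $d=\lceil u_z\rceil$.
5. Every sequence of moves from a $\mathtt{let}$ to its body, or from $\mathtt{call}_{d,c}$ to the entry of an argument $c$ of its $\mathtt{let}$, is finite.

### 4.2 Representing positions

The walker $\mathit{Follow}$ on $T'$ imitates the default of $T$. In its main state it acts as follows.

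* At an ordinary node it moves to the default child, or halts if there is none.
* At a $\mathtt{let}$, $\mathtt{arg}$ or $\mathtt{par}$ node it moves to the first child.
* At $\mathtt{call}_{d,c}$ it moves to the $\mathtt{let}$ in state $\mathit{enter}_c$. From there it moves to the plain argument $c$, in the main state.

If the stage of $\mathit{Follow}$ from $\xi$ in the main state is finite, let $\mathit{end}(\xi)$ be its last position. This is a call if the stage exits, and an ordinary node if it halts.

Enrich $T'$ by $\mathit{Follow}$. Then a walker $\mathit{Seek}$ goes from $\xi$ to $\mathit{end}(\xi)$ by downward moves only. It acts like $\mathit{Follow}$, with two changes. It stops at calls. At a $\mathtt{let}$ whose body's stage exits to that $\mathtt{let}$ in state $\mathit{enter}_c$, it goes straight to the plain argument $c$.

A position at an argument $c$ of a $\mathtt{let}$ node $z$ may have a *caller*. This is a position at a call to $z$ with index $c$, which extends the position of $z$.

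* For a plain argument, the caller is $\mathit{end}(\text{body of }z)$, provided that this is such a call.
* For a special argument, the caller is specified when we create the position, in Section 4.4.

The *predecessor* of a position is its caller if it is at an argument, and its parent otherwise. If iterating predecessors leads to the root, the reversed sequence is the *route* of the position. All ancestors of the position lie on its route.

By Lemma 9, the ordinary nodes of a route spell a path from the root of $T$. For a binder position $b$ with a route, we define a position $[b]$ of $T$.

* If $b$ is ordinary, $[b]$ is the end of that path, with the payloads that the ordinary nodes have on the route.
* If $b$ is the node $\mathtt{par}_j$ of an argument, then $[b]=[p_j]$, where $p_j$ is the $j$-th actual of the caller of that argument.

Induction along the route, using Lemma 9, shows the following. For ordinary $y$, the subtree of $T$ at $[y]$ is the tree of $t_y$, with each free name $b$ pointing to $[b]$.

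A position is *valid* if it has a route and every special argument on the route satisfies:

> $(*)$ Its payload is a family $(K_{j,q})_{j,q}$, where $K_{j,q}$ is an $h$-rope for the ascent of $W$ from $([p_j],q)$, and $p_j$ is the $j$-th actual of its caller.

We represent a position $[y]$ of $T$ by the valid ordinary position $y$, both in the operations and inside ropes. The root, labels and payloads are then handled directly in $T'$. By the definition of callers, every position in the stage of $\mathit{Follow}$ from a valid position, in the main state, is valid.

The two kinds of argument serve different purposes. A walker can recover the caller of a plain argument by itself. The caller of a special argument depends on earlier operations, so the results that depend on it are stored in its payload.

### 4.3 Computing ascents

A *cursor* is a pair $(b,q)$ of a valid binder position and a state $q\in Q$. It denotes the configuration $([b],q)$. We define a walker $V$ on $T'$ that goes from one cursor to the next. It uses states outside $Q$ in between.

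**Case 1: $b$ is ordinary.** The label of $b$ tells whether the stage of $W$ from $([b],q)$ exits. If it does not, $V$ halts. Otherwise the stage leaves the tree of $t_b$ through a free name $b'$, in a state $q'$ that the label also gives. Then $V$ moves to $(b',q')$ as follows.

It keeps a node $y$ and a state $r$ such that the stage of $W$ from the root of $t_y$ in state $r$ exits through $b'$. Initially $(y,r)=(b,q)$.

* If $y$ is ordinary, $V$ inspects the last factor of the local factorization. If the exit uses a pointer of $y$, it follows that pointer. Otherwise the last factor is a stage from a child, and $V$ continues with that child and the first state of that stage.
* If $y$ is a $\mathtt{let}$, it continues with the body.
* If $y$ is $\mathtt{call}_{d,c}\langle z,\bar p\rangle$, then $d$ tells whether the stage on $u_z(c,\bar m)$ exits through some $m_j$. If so, $b'=p_j$ and $V$ follows that pointer. Otherwise $b'$ is free in $u_z$, and $V$ continues with the entry of the plain argument $c$ of $z$.

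Lemma 9(2–4) shows that the invariant is preserved. Each continuation from an ordinary node passes to a shorter stage. By Lemma 9(5), the walk therefore ends at $b'$.

**Case 2: $b$ is $\mathtt{par}_j$ of a plain argument.** Then $V$ moves by pointers to the $\mathtt{let}$, and enters its body in state $\mathit{seek}_{j,q}$. In this state it acts as $\mathit{Seek}$. On reaching a call, it moves to the $j$-th actual in state $q$.

**Case 3: $b$ is $\mathtt{par}_j$ of a special argument.** Then $V$ moves to that argument and halts in the state $(j,q)$.

Note that $V$ never moves down into a special argument.

Let $\mathit{Out}(\xi,\sigma)$ be the subsequence of ordinary cursors in the run of $V$ from $(\xi,\sigma)$. Put
$$\mathit{Asc}(\xi,\sigma)=\mathit{Out}(\xi,\sigma)\cdot K.$$
Here $K$ is the entry $K_{j,q}$ of the payload if the run halts at a special argument in state $(j,q)$, and is empty otherwise.

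**Lemma 10.**

1. For a cursor $(b,q)$, the sequence $\mathit{Asc}(b,q)$ is the ascent of $W$ from $([b],q)$.
2. If $\xi$ is valid and $\mathit{end}(\xi)$ is a call with actuals $\bar p$, then $\mathit{Asc}(\xi,\mathit{seek}_{j,q})$ is the ascent of $W$ from $([p_j],q)$.

In both cases the run of $V$ is finite.

*Proof.* In (1), each new cursor lies strictly earlier on the route of $b$, so the run is finite. Case 1 passes from one element of the ascent to the next, or halts at the last. Case 2 leaves the denoted configuration unchanged. In Case 3 the rest of the ascent is $K_{j,q}$, by $(*)$.

In (2), the run first reaches the cursor $(p_j,q)$, and then (1) applies. ∎

Let $h'$ map the letter of an ordinary cursor to its $h$-profile, and every other letter of $V$ to $1$. Enrich $T'$ once more, by $(V,h')$. The summary of a stage of $V$ now includes the profile of its ordinary cursors.

By Lemma 3 and $\mathsf E(k)$, the resulting tree has an explorer for $\mathit{Follow}$, $\mathit{Seek}$ and $V$. We choose it for the morphisms that Lemma 5 requires for the two expansions in this section.

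The sequence $\mathit{Out}$ is an expansion of a run of $V$ by single objects and empty sequences. The rope $K$ is read at the last element of that run. So $\mathit{Asc}$ is computed in constant time, and Lemma 10(1) implements $\mathit{ascent}$.

### 4.4 Descending

To compute $\mathit{descend}([\xi],i)$, let $y$ be child $i$ of $\xi$ in $T'$. The run of $\mathit{Follow}$ from $y$ traces the required default path. It is finite by Lemma 9(5). The explorer returns its ascent, which consists of the initial configuration followed by
$$(z_1,\mathit{enter}_{c_1}),\ \dots,\ (z_\ell,\mathit{enter}_{c_\ell}).$$
We abbreviate these configurations to $z_1,\dots,z_\ell$. Their nodes are successively higher ancestors of $y$. The number $\ell$ may be enormous.

Put $\xi_0=y$. For $r\ge1$, let $\xi_r$ be the special argument $c_r$ of $z_r$, with caller $\mathit{end}(\xi_{r-1})$ and with the payload prescribed by $(*)$. This is a legitimate caller, because $\mathit{Follow}$ behaves identically in the plain and special copies of an argument. By induction, all $\xi_r$ are valid.

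The route of $\mathit{end}(\xi_\ell)$ extends that of $y$ along the default path, and ends at an ordinary node without a default child. So $\mathit{end}(\xi_\ell)$ is the required result. Given $\xi_\ell$, it is the last element of a run of $\mathit{Seek}$. It remains to construct $\xi_\ell$ without constructing its predecessors.

**Lemma 11.** There is a constant-time procedure $\mathit{Make}$ that computes $\xi_r$ from $y$, $z_r$ and a rope $C$ for $z_1\cdots z_{r-1}$. The items it creates can be split in constant time.

*Proof.* We must compute $K_\alpha$ for each of the boundedly many pairs $\alpha=(j,q)$. By Lemma 10(2),
$$K_\alpha=\mathit{Asc}(\xi_{r-1},\mathit{seek}_\alpha).$$

For $s\ge1$, say that $z_s$ *passes $\beta$ to $\beta'$* if the run of $V$ from $(\xi_s,\mathit{seek}_\beta)$ halts at $\xi_s$ in state $\beta'$. In that case $(*)$ and Lemma 10(2) give
$$\mathit{Asc}(\xi_s,\mathit{seek}_\beta)=\mathit{Out}(\xi_s,\mathit{seek}_\beta)\cdot\mathit{Asc}(\xi_{s-1},\mathit{seek}_{\beta'}).\tag{1}$$

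Since $V$ never moves down into a special argument, such a run cannot leave the subtree of $\xi_s$. For the same reason, $\xi_s$ is the only special argument in this subtree that $V$ can reach. Hence $z_s$ passes $\beta$ to $\beta'$ exactly when the *stage* from $(\xi_s,\mathit{seek}_\beta)$ halts in state $\beta'$. The letter of $z_s$ contains the summary of this stage. It therefore determines whether $z_s$ passes $\beta$ and, if so, both $\beta'$ and the profile of $\mathit{Out}(\xi_s,\mathit{seek}_\beta)$.

Consider the automaton that reads $C$ from right to left, starting in $\alpha$. In state $\beta$ it moves to $\beta'$ if the current element passes $\beta$ to $\beta'$. Otherwise it moves to a dead state.

Let $z_s$ be the element at which it dies, and let $\beta$ be the state in which it reads $z_s$. If it survives, put $s=0$ and let $\beta$ be its final state. The morphism of Lemma 5 records the transitions of the automaton. So the profile of $C$ tells which case holds, and one split finds $z_s$ and a rope for $z_1\cdots z_{s-1}$. Repeated use of (1) gives
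$$K_\alpha=P\cdot\mathit{Asc}(\xi_s,\mathit{seek}_\beta).$$
Here $P$ is the following expansion of $C$. An element $z_e$ that passes the current state $\gamma$ is replaced by $\mathit{Out}(\xi_e,\mathit{seek}_\gamma)$, and every other element by the empty sequence.

Lemma 5 creates $P$ in constant time. A position $\xi_e$ is needed only when $P$ is split. It is then computed by $\mathit{Make}$ from $y$, $z_e$ and the elements to the left of $z_e$.

If $s=0$, we compute the last factor directly from $y$. If $s>0$, we start $V$ in state $\mathit{seek}_\beta$ at the special argument $c_s$ of $z_s$, with *no payload attached*. This run has the same letters as the run from $\xi_s$, so it gives the profile of $\mathit{Out}(\xi_s,\mathit{seek}_\beta)$. The run does not halt at its starting argument, because $z_s$ does not pass $\beta$. If it halts at a special argument at all, that argument is an ancestor of $y$, and its payload supplies the final rope $K$.

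If $\mathit{Out}(\xi_s,\mathit{seek}_\beta)$ is non-empty, we represent it by a suspended item. This item holds the profile, $\beta$, and the inputs of $\mathit{Make}$ for $\xi_s$. When it is split, it calls $\mathit{Make}$, computes $\mathit{Out}$, and splits the result.

Thus $\mathit{Make}$ performs a bounded number of explorer operations, splits of explorer ropes, and concatenations. It does not call itself, and it splits none of the items it creates. Splitting such an item costs one call of $\mathit{Make}$ and a bounded number of those same operations. The same holds for the items returned by the split. ∎

All operations of the navigator now take constant time, which proves Theorem 8. By Lemma 6 and Theorems 7 and 8, $\mathsf N(k)$ and $\mathsf E(k)$ hold for every $k$.

## 5 Applications

### 5.1 Constant delay

*Proof of Theorem 1.* Turn the recursion scheme into a pointer scheme. Replace each terminal by an $\eta$-expanded node term, put a unary node $\mathtt{tick}$ at the top of each rule body, and add a new root above the start symbol. Below this root, the value tree is obtained by erasing finite chains of ticks and replacing infinite chains by $\bot$.

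Give a default child to ticks only. Enrich the tree by the walker that moves down at ticks and halts elsewhere. The label of a node then tells whether its child $i$ starts an infinite chain of ticks. If so, return $\bot$. Otherwise return $\mathit{descend}(\xi,i)$. ∎

In particular, the first $n$ letters of an infinite word generated by a recursion scheme can be printed in $O(n)$ steps.

### 5.2 Context-sensitivity of deterministic languages

*Proof of Theorem 2.* Turn the automaton into a tree generator that emits one node for each configuration. The label gives the control state and the kind of configuration. A configuration with a silent move has one child. A reading configuration has one child per letter, which is a rejecting leaf if there is no transition. By [9], this tree is the value tree of a recursion scheme.

Convert that scheme as in Section 5.1, giving default children to both ticks and silent configurations. Enrich the tree by two walkers. One follows the default. The other does the same but also halts at accepting states.

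Each input letter costs one $\mathit{descend}$. The summaries of the first walker detect infinite silent runs. Those of the second tell whether an accepting state is reached after the last letter, even during an infinite silent run. This gives constant time per letter.

On an input of length $n$, the program makes $O(n)$ steps and creates $O(n)$ records. It therefore runs on a random access machine with logarithmic cost $t(n)=O(n\log n)$. By [18], its language is decided in deterministic space $O(t(n)/\log t(n))=O(n)$. ∎

### 5.3 Grammars with few choices

In a nondeterministic word grammar, call a rewriting step a *choice* if it rewrites a non-terminal that has more than one rule.

**Corollary 12.** Let $L$ be generated by a possibly unsafe word grammar of any order. Suppose that each word of $L$ of length $n$ has a derivation with at most $f(n)$ choices. If $f$ is linear, then $L$ is context-sensitive. If $f$ is polynomial, then $L\in\mathrm{NP}$.

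*Proof.* Replace the rules $A\,\bar x\to t_1,\dots,A\,\bar x\to t_r$, where $r\ge2$, by the single rule $A\,\bar x\to\mathtt{choice}_r\,t_1\cdots t_r$ with a new terminal $\mathtt{choice}_r$. Let non-terminals without rules diverge. Derivations of words then correspond to the branches of the value tree that reach the end marker.

By Theorem 1, a word of length $n$ together with a sequence of $m$ choices is checked in $O(n+m)$ steps. As in Section 5.2, it can also be checked in deterministic space $O(n+m)$. Guessing the choices proves both claims. ∎

The corollary places no bound on the length of derivations. It shows that every grammar for the 2-EXPTIME-complete language of [21] needs superpolynomially many choices.

## 6 Related Work

Inaba and Maneth [10] proved that safe languages are context-sensitive and in NP. Engelfriet, Inaba and Maneth [7] give a deterministic linear space bound. For unsafe word grammars, the published positive results reach order 3 [13, 1], and the negative result starts at order 7 [21]. We have found no earlier all-orders space bound for deterministic unsafe languages, and no constant delay bound even for safe schemes. Logarithmic space is unlikely to suffice, since deterministic one-way stack automata already accept P-complete languages [14].

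Constant delay traversal is known for words and trees compressed by straight-line grammars [8, 15]. Those grammars have order at most one, and they are part of the input. Our scheme has arbitrary order and is fixed.

Lowering the order by making applications explicit goes back to Damm [6] and to Knapik, Niwiński and Urzyczyn [12]; see also [2]. There, safety ensures that binders can be found without pointers. For unsafe grammars, [1] and [17] remove order-0 arguments while preserving a word language or the winner of a game. Our transformation keeps the whole tree recoverable. Trees with binding pointers were related to recursion schemes by Clairambault and Murawski [5].

Lemma 3 is a form of logical reflection [4], and its proof follows the model-based method of Salvati and Walukiewicz [19]. The ropes of Lemma 4 combine catenable deques [11] with the induction on $\mathcal J$-classes used for Simon's factorization forests [20]. Bojańczyk and Parys [3] used such factorizations for constant-time queries on explicitly given inputs.

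## 7 Conclusion

We have shown that the tree of every recursion scheme can be explored with constant delay, and hence that deterministic higher-order languages are context-sensitive without the safety restriction. The construction is effective, but its constants grow non-elementarily with the order. Our results do not determine the least order at which nondeterministic grammars leave the context-sensitive languages.

## Appendix

### A Proof of Lemma 3

**The model.** Let $M$ be the target monoid of $h$. Interpret names by *colours* in $\{0,1\}$, and finite sorts by themselves. Put
$$D_{\mathtt o}=Q\to\big(\{\mathit{halt},0,1\}\times Q\times M\big)_\bot,$$
ordered pointwise from the flat order. An element is meant to give the summary of the stage from each state. The entries $0$ and $1$ stand for an exit through a free name of that colour, and $\bot$ stands for an infinite stage. Let $D_{\delta\to\kappa}$ consist of all functions, and $D_{\kappa\to\kappa'}$ of the monotone ones. All these sets are finite. Non-terminals denote the least solution of their defining equations.

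Consider a node term whose children $\lambda m.t_i$ denote $f_i:\{0,1\}\to D_{\mathtt o}$. Its denotation is obtained by simulating $W$ at the node, multiplying values in $M$ on the way. Following a pointer gives an exit with the colour of that pointer. When $W$ enters child $i$ in state $q$, compare $f_i(0)(q)$ and $f_i(1)(q)$.

* If either is $\bot$, the result is $\bot$.
* If they are exits of colours $0$ and $1$ respectively, the walker has returned to the node. Continue in the state given by $f_i(0)(q)$.
* Otherwise the simulation ends as $f_i(0)(q)$ does.

An endless simulation gives $\bot$. This interpretation is monotone.

Now take a finite tree, possibly with undefined leaves. By induction on the tree, its denotation gives the correct summary of every finite stage that avoids those leaves, and gives $\bot$ for all other stages. The denotation of a term is the supremum of the denotations of its finite unfoldings, and a finite stage visits only finitely many nodes. Hence a term of type $\mathtt o$ whose free variables are names has the intended denotation.

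**Values.** Let $\lceil u\rceil$ be the denotation of $u$ when every free name has colour $0$ and every free term variable $x$ has value $\hat x$. It is a data expression.

The property used in Section 4.1 follows by applying $\lceil u\rceil$ to $c$ and to the colouring in which only $m_j$ has colour $1$. Likewise, $\lceil\lambda m.t_i\rceil$ encodes exactly the information that enrichment records for child $i$.

**The translation.** Put $(\kappa\to\kappa')^\sharp=D_\kappa\to\kappa^\sharp\to\kappa'^\sharp$ and
$$(\lambda x.t)^\sharp=\lambda\hat x.\lambda x.t^\sharp,\qquad (t\,u)^\sharp=t^\sharp\,\lceil u\rceil\,u^\sharp .$$
In a node term, replace the label $e$ by $(e,\lceil\lambda m.t_1\rceil,\dots,\lceil\lambda m.t_r\rceil)$. The translation commutes with all other constructs, and it preserves the order.

By induction on $t$,
$$(t[u/x])^\sharp=t^\sharp[\lceil u\rceil/\hat x,\ u^\sharp/x].$$
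The translation also commutes with the substitution of data. For names this holds because all free names have colour $0$. So head reduction commutes with $\sharp$, and the translated scheme generates the enriched tree. ∎

### B Proof of Lemma 9

We describe the reduction of the translated scheme in terms of the source. For each $\mathtt{let}$ node $z$, introduce an order-0 source variable $x_z$, which stands for $u_z$. In translations, its name is $z$ and its value is $\lceil u_z\rceil$. We also allow *suspended* applications $t\bullet x_z$. They mean $t\,x_z$, and they are translated to $t^\flat\,\lceil u_z\rceil\,z$.

As in Appendix A, the translation $\flat$ commutes with the substitution of data and of terms of positive order. It also commutes with the substitution of $x_z$ for an order-0 variable.

Let $s:\mathtt o$ be a source term whose free variables are names and variables $x_z$. Write $s$ as a head applied to arguments. Head reduction of $s^\flat$ proceeds in one of four ways.

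* Some argument of order 0 is not suspended. Then $s^\flat$ produces a $\mathtt{let}$ node $z$ for the last such argument $u$. Its body is generated by the translation of $s$ with that argument replaced by the suspended $x_z$. Its entries are generated by $(u(c,\bar m))^\flat$.
* Otherwise, if the head is an abstraction or a non-terminal, then $s^\flat$ reduces to $s'^\flat$, where $s\to s'$ is one head step.
* If $s$ is a node term, then $s^\flat$ produces the corresponding ordinary node.
* If $s=x_z(c,\bar p)$, then $s^\flat$ produces $\mathtt{call}_{\lceil u_z\rceil,c}\langle z,\bar p\rangle$.

So every ordinary, $\mathtt{let}$ or $\mathtt{call}$ node $y$ is generated by some $s^\flat$. Define $t_y$ as $s$ with each $x_z$ replaced by $u_z$. For a new $\mathtt{let}$ node, define $u_z$ from $u$ in the same way. The variable $x_z$ occurs only in terms for nodes in the subtree of the body of $z$. Statements (1)–(4) now follow from the four cases and Appendix A.

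For (5), observe that along such a sequence of moves the term $t_y$ changes only by head steps and by the renaming of names. Only finitely many head steps are possible before it becomes a node term.

It remains to bound the number of moves between two head steps. Each $\mathtt{let}$ suspends one of the finitely many arguments of the current term. A term with a term argument has an abstraction or a non-terminal at its head, so a head step follows once all its order-0 arguments are suspended. Finally, consecutive calls lead to strictly higher $\mathtt{let}$ nodes. Hence the sequence is finite. ∎

### C Proofs of Lemmas 4 and 5

Let $N$ be the monoid of profiles. Write $x\le_{\mathcal J}y$ if $x\in NyN$. Write $\sim$ for the associated equivalence and $<_{\mathcal J}$ for the strict order. We use the standard stability property of finite monoids:
$$xy\sim x\ \Rightarrow\ x\in xyN,\qquad yx\sim x\ \Rightarrow\ x\in Nyx.$$
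In calculations we identify a sequence with its profile.

*Proof of Lemma 4.* A non-empty rope stores its profile $m$. It is either an item or a *compound*, which is a catenable deque of at least two non-empty ropes called *pieces*. A compound satisfies two conditions:

1. each piece is an item or has profile $>_{\mathcal J}m$;
2. the product of any two adjacent pieces is $\sim m$.

The nesting depth is therefore bounded in terms of $N$.

*Concatenation.* Let $r$ and $s$ be non-empty ropes with product $m$. If $r$ is a compound and $r\sim m$, take its deque. Otherwise take the deque whose only piece is $r$. Do the same for $s$, and join the two deques.

Only the two pieces $a,b$ at the junction can violate the conditions, and they do so only if $ab>_{\mathcal J}m$. In that case replace them by their concatenation, computed recursively. Each new adjacent pair contains an old one as a factor, so condition 2 holds. At least two pieces remain, since otherwise $ab=m$. The recursive call concerns a strictly higher $\mathcal J$-class, so the time is constant.

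*Removing an end piece.* Remove the first piece $a$ of a compound; the last piece is treated symmetrically. If one piece remains, return it. Otherwise the remaining pieces form a compound, and we need its profile $x$.

Let $f$ be the product of its first two pieces. Then $ax=m$ and $x\sim f\sim m$, so $xN=fN$. The two equations $ax=m$ and $xN=fN$ determine $x$. Indeed, stability gives $u$ with $uax=x$. Any other solution $x'$ lies in $xN$, so
$$x'=uax'=um=x.$$
Thus $x$ is found in a fixed table.

*Splitting.* We claim that every triple of a compound occurs in one of its first two or last two pieces. If there are more than four pieces, write the sequence as $abs$, where $a$ consists of the first two pieces and $s$ of the last two. Stability gives words $u,v$ with
$$a=absv\qquad\text{and}\qquad s=uabs\qquad\text{in }N.$$
Consequently $svbs=u(absv)bs=uabs=s$.

Take an element of $b$, with triple $\tau$ in $abs$. Since $svbs=s$, the corresponding element of the first $b$ has triple $\tau$ in the word $(absv)(bs)$. The words $absv$ and $a$ have the same profile. So some element of $a$ has the same triple in $a$ as that element has in $absv$. This element of $a$ has triple $\tau$ in $abs$, which proves the claim.

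By removing at most two pieces from either end, we find a piece, and a triple in it, that yields $\tau$. Split that piece recursively and concatenate the remaining parts on each side. The recursion has bounded depth and ends with one split of one item. ∎

*Proof of Lemma 5.* For a word $w$, let $g(w)$ be the function that maps a state $\beta$ to the following pair: the state reached after reading $w$ from $\beta$, and the $h$-profile of the corresponding expansion. These functions form a finite monoid in which $g$ is a morphism. We adjoin an identity as before.

An item is a record $(p,s,\beta)$. Here $s$ is a $g$-rope for an interval of the original sequence, $p$ is a $g$-rope for everything to the left of that interval, and $\beta$ is the state in which the automaton enters it. The item denotes the expansion of $s$, and its profile is read from $g(s)$. Initially $p$ is empty. Records whose expansion is empty are dropped.

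Suppose that we must split at $\tau$. The $g$-triple of an element $x$ of $s$, together with $\beta$, determines the state in which $x$ is read. It also determines the profiles of the parts of the expansion that are produced before $x$, by $x$, and after $x$. A fixed table therefore gives a $g$-triple of $s$, and a triple $\tau'$ in the sequence produced by such an element, that together yield $\tau$.

Split $s=s_1xs_2$ at this $g$-triple. Compute the sequence produced by $x$, using the rope $ps_1$, and split it at $\tau'$. Finally, concatenate its two sides, in reading order, with the items $(p,s_1,\beta_1)$ and $(ps_1x,s_2,\beta_2)$. Here $\beta_1$ and $\beta_2$ are the states in which the automaton enters $s_1$ and $s_2$. ∎
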